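# The Minimax Risk of 1-Bit Matrix Completion

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, how accurately a matrix in a nuclear-norm ball can be estimated from noisy 1-bit observations of some of its entries. The answer holds for every monotone link function and for all dimensions, sample sizes, radii and entrywise bounds, and it is attained by a convex program. In the setting of Davenport, Plan, van den Berg and Wootters, the mean squared error is at most $C\alpha\sqrt{\beta_\alpha}\sqrt{rd/n}$, where $\beta_\alpha$ is the largest inverse Fisher information of the link on $[-\alpha,\alpha]$. Their bound has $L_\alpha\beta_\alpha$ in place of $\sqrt{\beta_\alpha}$, which is exponentially larger in the logistic and probit models, as well as a logarithmic term. A change of estimator is necessary: we show that their maximum likelihood estimate really does incur the factor $\beta_\alpha$. We also find the minimax risk for estimating the distribution of the observations under every continuous monotone link. This includes the probit model with no entrywise bound.

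## 1 Introduction

Suppose that about $n$ randomly chosen entries of a $d_1\times d_2$ matrix $M$ are reported as random signs, each equal to $+1$ with probability $f(M_{ij})$. Davenport, Plan, van den Berg and Wootters [1] showed that $M$ can be estimated from these signs if $\|M\|_\infty\le\alpha$ and $\|M\|_*\le\alpha\sqrt{rd_1d_2}$. Put $d=\max\{d_1,d_2\}$ and
$$
L_\alpha=\sup_{|x|\le\alpha}\frac{|f'(x)|}{f(x)(1-f(x))},\qquad
\beta_\alpha=\sup_{|x|\le\alpha}\frac{f(x)(1-f(x))}{f'(x)^2}.
$$
Their main theorem bounds the mean squared error of constrained maximum likelihood by
$$
C\alpha L_\alpha\beta_\alpha\sqrt{\frac{rd}{n}}\sqrt{1+\frac{d\log d}{n}}. \tag{1}
$$
Under side conditions on $f$ and the parameters, they also prove a lower bound of order $\min\{1,\alpha\sqrt{\beta_{3\alpha/4}}\sqrt{rd/n}\}$ for all estimators.

The two bounds agree when $f$ and $\alpha$ are fixed and $n\ge d\log d$. However, $\beta_\alpha$ grows like $e^\alpha$ in the logistic model, and faster in the probit model. The bounds therefore leave an exponential gap in the cost of quantization.

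In this paper we close that gap. We give a formula for the minimax risk in every regime, construct a convex program that attains it, and prove that constrained maximum likelihood does not.

### 1.1 Earlier work on 1-bit matrix completion

Apart from [1], the closest result is that of Cai and Zhou [2], who treat the smaller max-norm ball and allow non-uniform sampling. Their upper bound also contains $L_\alpha\beta_\alpha$, and their lower bound contains $\sqrt{\beta_{\alpha/2}}$.

A second line of work obtains faster rates in $n$ for matrices that have low rank, or are very close to having it [3, 4, 5, 6]. For example, the main term in the bound of Klopp, Lafond, Moulines and Salmon [3] is $L_\alpha^2\beta_\alpha^2\,rd\log(d)/n$. For unquantized low-rank models, Liu and Weng [7] remove the logarithm from bounds of this type. Such rates cannot hold over the whole nuclear-norm ball, which is the class considered in [1] and here. For that class we know of no earlier result that closes the gap in $\beta_\alpha$.

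### 1.2 Challenges

The entries of the likelihood gradient have very different variances. In the logistic model the variance is of order $1$ where $M_{ij}\approx0$, and of order $e^{-\alpha}$ where $M_{ij}\approx\alpha$. Maximum likelihood can thus gain more by fitting noise in the first region than by fitting signal in the second.

We instead use a loss whose derivative is the negative of the standardized (Pearson) residual. This loss is convex for every monotone link. For the logistic link it is the exponential loss of boosting, whose connection with standardized residuals was noted by Friedman, Hastie and Tibshirani [8].

The cost of standardizing is that only two moments of the residuals are bounded uniformly in $f$. Their operator norm can then be far too large. We handle this by splitting the empirical process into a spectral part and an entrywise part, an idea used for bounded losses in [9].

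The spectral part requires a bound on a random matrix whose heavy rows and columns have been reduced. Such regularization is studied in [10, 11, 12], and norms of weighted sign matrices are studied in [13, 14, 15]. We give a short moment-method proof of the estimate we need, and claim no priority for that auxiliary step.

Our lower bound combines the repeated-row construction of [1] with matrices supported on few rows, in the spirit of [16]. Expressing a minimax risk as a modulus with respect to the Hellinger distance goes back to Donoho and Liu [17].

### 1.3 Notation

We write $\|X\|$, $\|X\|_F$, $\|X\|_*$ and $\|X\|_\infty$ for the operator, Frobenius, nuclear and entrywise maximum norms, and $\circ$ for the entrywise product. Throughout, $N=d_1d_2$ and $s_+=\max\{s,0\}$. The point of $[u,v]$ nearest to $x$ is $\operatorname{clip}(x;u,v)$.

The letters $C,c$ denote positive absolute constants, and $\asymp$ means equality up to such constants. In particular, no constant depends on $f$. For $P,Q\in[0,1]^{d_1\times d_2}$, set
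$$
d_H^2(P,Q)=\frac1N\sum_{i,j}\Big[\big(\sqrt{P_{ij}}-\sqrt{Q_{ij}}\big)^2+\big(\sqrt{1-P_{ij}}-\sqrt{1-Q_{ij}}\big)^2\Big].
$$

### 1.4 Organization of the paper

Section 2 sets up the model. Section 3 defines the estimator and states the upper and lower bounds. Section 4 lists some remaining questions, and the appendix contains the proofs.

## 2 The 1-bit matrix completion problem

### 2.1 Observation model

Let $f:\mathbb R\to[0,1]$ be a known nondecreasing function, and let $0<n\le N$. Each index $(i,j)$ belongs to $\Omega$ with probability $p=n/N$. For $(i,j)\in\Omega$ we observe $Y_{ij}\in\{\pm1\}$, where $\mathbb P(Y_{ij}=1)=f(M_{ij})$. All these choices are independent.

The main theorem of [1] assumes that $f'$ does not vanish on $[-\alpha,\alpha]$, which makes $f$ monotone there. After exchanging the labels if necessary and extending $f$ by constants, that setting is contained in ours. The standard examples are the logistic link $f(x)=e^x/(1+e^x)$ and the probit link $f(x)=\Phi(x/\sigma)$.

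The link enters our results through its variance-stabilizing transform
$$
g(x)=\arcsin\sqrt{f(x)}\in[0,\pi/2].
$$
For a single entry,
$$
d_H^2(f(x),f(y))=2-2\cos(g(x)-g(y))\asymp(g(x)-g(y))^2. \tag{2}
$$
Wherever $f$ is differentiable and $0<f<1$, we have $g'=f'/(2\sqrt{f(1-f)})$.

### 2.2 Approximately low-rank matrices

For $0<\tau<\infty$ and $0<\alpha\le\infty$, let
$$
G=\{X:\|X\|_*\le\tau\sqrt N\},\qquad K=\{X\in G:\|X\|_\infty\le\alpha\},\qquad \delta=\tau\sqrt{d/n}.
$$
The class in [1] is $K$ with $\tau=\alpha\sqrt r$. We impose no relation between $\tau$ and $\alpha$. Every $X\in G$ satisfies
$$
\sum_{i,j}X_{ij}^2\le\tau^2N,\qquad \sum_{i,j}|X_{ij}|\le\tau N. \tag{3}
$$
In particular, entries of matrices in $K$ are bounded by $\bar\alpha=\min\{\alpha,\tau\sqrt N\}$.

## 3 Main results

Our bounds are stated in terms of
$$
w(x,y)=\left(1+\frac{x^2+y^2}{\tau^2}+\frac{(x-y)(g(x)-g(y))}{\delta}\right)^{-1}.
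$$
The lower bound will show that the values $x$ and $y$ can be confused on a fraction of the entries of order $w(x,y)$. Define
$$
R_F=\sup_{|x|,|y|\le\bar\alpha}(x-y)^2\,w(x,y),\qquad
R_H=\sup_{|x|,|y|\le\bar\alpha}(g(x)-g(y))^2\,w(x,y).
$$
Up to absolute constants, these are the minimax risks for $M$ and, when $f$ is continuous, for $f(M)$.

### 3.1 Convex programming

The negated standardized residuals, with infinite values allowed, are
$$
\psi_0(s,+1)=-\sqrt{\frac{1-f(s)}{f(s)}}=-\cot g(s),\qquad
\psi_0(s,-1)=\sqrt{\frac{f(s)}{1-f(s)}}=\tan g(s).
$$
We cap them and integrate. Put $\kappa=\tau^2/\delta$ and $b(s)=\kappa/(\tau+s_+)$, and define
$$
\psi(s,y)=\operatorname{clip}\big(\psi_0(s,y);-b(s),b(-s)\big),\qquad
\ell(x,y)=\int_0^x\psi(s,y)\,ds.
$$
All three arguments of the clip are nondecreasing in $s$. Hence $\ell(\cdot,y)$ is convex, whether or not the log-likelihood is concave. Our estimate $\widehat M$ is given by
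$$
\widetilde M\in\operatorname*{arg\,min}_{X\in G}\sum_{(i,j)\in\Omega}\ell(X_{ij},Y_{ij}),\qquad
\widehat M_{ij}=\operatorname{clip}(\widetilde M_{ij};-\bar\alpha,\bar\alpha). \tag{4}
$$
The program itself has only a nuclear-norm constraint.

### 3.2 Recovery of the matrix

**Theorem 1.** *Let $f$ be nondecreasing and let $M\in K$. Then the estimate (4) satisfies*
$$
\frac1N\|\widehat M-M\|_F^2\le CR_F,
$$
*both in expectation and with probability at least $1-1/d$.*

*If $f$ has a positive derivative on $[-\alpha,\alpha]$, then $R_F\le2\sqrt{\beta_\alpha}\,\delta$. In particular, for $\tau=\alpha\sqrt r$ and all $r,n,d_1,d_2$,*
$$
\frac1N\|\widehat M-M\|_F^2\le C\alpha\sqrt{\beta_\alpha}\sqrt{\frac{rd}{n}} \tag{5}
$$
*in the same two senses.*

Since $f(1-f)\le1/4$, we always have $2\sqrt{\beta_\alpha}\le L_\alpha\beta_\alpha$. Thus (5) is never worse than (1), up to an absolute constant. In the logistic model it divides the sample size sufficient for a given accuracy by a factor of order $e^\alpha$. The logarithmic term has also disappeared, so for fixed $f$, $\alpha$ and accuracy, $O(rd)$ observations suffice even when $r$ is bounded.

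For the two standard links, $R_F$ can be evaluated at every sample size.

**Proposition 1.** *Let $\tau\ge\alpha$. In the logistic model assume $\alpha\ge1$ and put $\lambda=1$. In the probit model assume $\alpha\ge\sigma$ and put $\lambda=\alpha/\sigma^2$. Then*
$$
R_F\asymp\min\Big\{\alpha^2,\ \frac{u+u^2}{\lambda^2}\Big\},\qquad u=\log\big(1+\lambda^2\sqrt{\beta_\alpha}\,\delta\big).
$$

So $R_F\asymp\sqrt{\beta_\alpha}\,\delta$ as long as this quantity is at most $\lambda^{-2}$. For smaller samples, the error grows only like a squared logarithm until it reaches $\alpha^2$.

**Remark 1 (The exponential loss).** If $\tau\ge\alpha$ and $0<f<1$, the caps can be omitted, provided we minimize over $K$ in place of $G$. We prove this at the end of Section A.1. For the logistic model with $r\ge1$, the conclusions of Theorem 1 therefore hold for any solution of
$$
\min_{X\in K}\ \sum_{(i,j)\in\Omega}e^{-Y_{ij}X_{ij}/2}.
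$$

### 3.3 Recovery of the distribution

The same estimate recovers $f(M)$.

**Theorem 2.** *Let $f$ be continuous and nondecreasing, and let $M\in K$, where $\alpha=\infty$ is allowed. Then*
$$
d_H^2(f(\widehat M),f(M))\le CR_H,
$$
*both in expectation and with probability at least $1-1/d$. If $g$ is Lipschitz, then $R_H\le\operatorname{Lip}(g)\,\delta$.*

Theorem 2 of [1] gives the bound $CL\delta\sqrt{1+d\log(d)/n}$ with $L=\sup_\alpha L_\alpha$. We have $\operatorname{Lip}(g)\le L/4$, so our bound improves on it for monotone links. For the probit link $L$ is infinite, whereas $\operatorname{Lip}(g)\le C/\sigma$. Theorem 2 then gives the bound $C(\tau/\sigma)\sqrt{d/n}$ with no entrywise assumption on $M$.

### 3.4 Optimality

#### 3.4.1 Arbitrary estimators

Neither upper bound can be improved by more than an absolute constant, at any values of the parameters.

**Theorem 3.** *For every nondecreasing $f$ and all $\tau,\alpha,n,d_1,d_2$,*
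$$
\inf_{\widehat X}\sup_{M\in K}\frac1N\,\mathbb E\|\widehat X-M\|_F^2\ge cR_F.
$$
*If $f$ is also continuous, then*
$$
\inf_{\widehat P}\sup_{M\in K}\mathbb E\,d_H^2(\widehat P,f(M))\ge cR_H.
$$
*The infima are over all estimators.*

In particular, the factor $\sqrt{\beta_\alpha}$ in (5) is sharp for every link to which (5) applies. Indeed, if $\tau\ge\alpha$, then
$$
\frac{R_F}{\delta}\ge\sup_{|x|,|y|\le\alpha}\frac{(x-y)^2}{3\delta+(x-y)(g(x)-g(y))},
$$
and the right side increases to $2\sqrt{\beta_\alpha}$ as $\delta\downarrow0$.

#### 3.4.2 Maximum likelihood

No sharper analysis of the estimator in [1] could give (5).

**Theorem 4.** *Consider the logistic model with $\alpha\ge1$, $r\ge1$ and $\tau=\alpha\sqrt r$. Let $d_1=d_2=d$ be a power of two, let $n=d^2$, and suppose that $\beta_\alpha\delta\le1/100$. There is an $M\in K$ for which the maximizer $\widehat M_{\rm ML}$ of the likelihood over $K$ satisfies*
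$$
\frac1N\,\mathbb E\|\widehat M_{\rm ML}-M\|_F^2\ge c\,\alpha\beta_\alpha\sqrt{\frac{rd}{n}}.
$$

Since $L_\alpha=1$ here, (1) is sharp for maximum likelihood in this regime. Its worst-case risk exceeds the minimax risk by a factor of order $e^{\alpha/2}$.

## 4 Discussion

Over a nuclear-norm ball, the difficulty of 1-bit matrix completion reduces to an optimization over two scalars, and one convex program is optimal for both the matrix and the distribution. As in [1], the estimator uses the link and the radius of the ball. We have not optimized the constants or tested the method numerically.

Our results do not determine the minimax risk over matrices of rank exactly $r$. For that class, it would be interesting to know whether standardized residuals also give the best dependence on the link. Another question is whether a similar formula holds for quantizers with many levels, with constants independent of the number of levels.

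## A Proofs of the main results

We use symmetrization, the Efron–Stein inequality, and the following two results. Below, $\varepsilon_e$ denotes independent uniform signs.

*Contraction* [18, Theorem 4.12]. If each $h_e$ is $1$-Lipschitz with $h_e(0)=0$, then for every bounded set $T$,
$$
\mathbb E\sup_{t\in T}\Big|\sum_e\varepsilon_eh_e(t_e)\Big|\le2\,\mathbb E\sup_{t\in T}\Big|\sum_e\varepsilon_et_e\Big|.
$$

*Talagrand's inequality* [19]. Let $Z=\sup_X|\sum_e\zeta_e(X)|$, where $X$ ranges over a countable set and the $\zeta_e$ are independent centered processes. If $|\zeta_e(X)|\le U$ and $\sum_e\mathbb E\zeta_e(X)^2\le V$ for all $X$, then for $t>0$,
$$
\mathbb P\big(Z>2\,\mathbb EZ+C\sqrt{Vt}+CUt\big)\le e^{-t}.
$$
Our processes are continuous in $X$, so countability is no restriction.

### A.1 A general upper bound

Theorems 1 and 2 both follow from a bound on the Bregman divergence
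$$
D(x,m)=\int_m^x(g(s)-g(m))\,ds\ge0,\qquad D(X,M)=\frac1N\sum_{i,j}D(X_{ij},M_{ij}).
$$

**Theorem 5.** *Let $f$ be nondecreasing and $M\in K$. Then $D(\widehat M,M)\le C\delta$, both in expectation and with probability at least $1-1/d$.*

The main ingredient is a bound on an empirical process whose slopes have only two moments. We prove it in Section A.2.

**Lemma 1.** *Let $(\phi_{ij},W_{ij})$ be independent pairs, each taking finitely many values, where $\phi_{ij}:\mathbb R\to\mathbb R$ is measurable and $|\phi_{ij}|\le W_{ij}$. Suppose that there are numbers $v>0$ and $a_{ij},\eta\ge0$ such that*
$$
\mathbb EW_{ij}^2\le v,\qquad \operatorname{Leb}\{s:|\phi_{ij}(s)|>t\}\le a_{ij}+\eta/t\quad\text{for all }t>0.
$$
*Fix $M\in G$, and put $F_{ij}(x)=\int_{M_{ij}}^x\phi_{ij}(s)\,ds$ and $\theta=\sqrt{vd}$. Then*
$$
\mathbb E\sup_{X\in G}\Big|\sum_{i,j}\big(F_{ij}(X_{ij})-\mathbb EF_{ij}(X_{ij})\big)\Big|
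\le C\Big(\tau\sqrt N\,\theta+\frac v\theta\sum_{i,j}a_{ij}+\frac{\eta vN}{\theta^2}\Big).
$$

**Proof of Theorem 5.**

*Step 1: a lower bound on the excess loss.* Fix an entry and write $m=M_{ij}$, $Y=Y_{ij}$ and $\xi=\psi_0(m,Y)$. If $0<f(m)<1$, then $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Otherwise $\xi=0$ almost surely. Put
$$
\xi_s=\xi+g(s)-g(m),\qquad\text{so that}\qquad \mathbb E\xi_s^2\le1+\pi^2/4<4.
$$
The functions $\tan u-u$ and $-\cot u-u$ are nondecreasing on $[0,\pi/2]$. Hence $\psi_0(s,Y)\ge\xi_s$ for $s\ge m$, and $\psi_0(s,Y)\le\xi_s$ for $s<m$. Define
$$
\varphi(s)=\begin{cases}
\operatorname{clip}(\xi_s;-b(s),\,b(|s|)),&s\ge m,\\
\operatorname{clip}(\xi_s;-b(|s|),\,b(-s)),&s<m.
\end{cases}
$$
Since $b(|s|)=\min\{b(s),b(-s)\}$, we have $\psi(s,Y)\ge\varphi(s)$ for $s\ge m$ and $\psi(s,Y)\le\varphi(s)$ for $s<m$. Thus, for every $x$,
$$
\ell(x,Y)-\ell(m,Y)\ge\int_m^x\varphi(s)\,ds. \tag{6}
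$$

*Step 2: its mean.* For $s\ge m$ we have $\varphi(s)\ge\xi_s-(\xi_s-b(|s|))_+$. The inequality $(z-t)_+\le z^2/(4t)$ for $t>0$ then gives
$$
\mathbb E\varphi(s)\ge g(s)-g(m)-\frac{\tau+|s|}{\kappa}.
$$
In the same way, $\mathbb E\varphi(s)\le g(s)-g(m)+(\tau+|s|)/\kappa$ for $s<m$. Integrating,
$$
\mathbb E\int_m^x\varphi(s)\,ds\ge D(x,m)-\frac{\tau(|x|+|m|)+(x^2+m^2)/2}{\kappa}.
$$
Let $\phi_{ij}=\mathbf 1_{\{(i,j)\in\Omega\}}\varphi$, and define $F_{ij}$ as in Lemma 1. By (3) and $\tau^2/\kappa=\delta$, every fixed $X\in G$ satisfies
$$
\sum_{i,j}\mathbb EF_{ij}(X_{ij})\ge nD(X,M)-3n\delta. \tag{7}
$$

Let $I_{ij}$ be the closed interval between $0$ and $M_{ij}$. Write $Z_1$ and $Z_2$ for the suprema in Lemma 1 associated with $\phi_{ij}\mathbf 1_{I_{ij}}$ and $\phi_{ij}\mathbf 1_{\mathbb R\setminus I_{ij}}$, respectively. By (6) and the minimality of $\widetilde M$, we have $\sum F_{ij}(\widetilde M_{ij})\le0$. Clipping moves each entry toward $M_{ij}$ without passing it, and so cannot increase $D$. Therefore (7) yields
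$$
nD(\widehat M,M)\le nD(\widetilde M,M)\le3n\delta+Z_1+Z_2. \tag{8}
$$

*Step 3: the expectation.* Take $W_{ij}=\mathbf 1_{\{(i,j)\in\Omega\}}(|\xi|+\pi/2)$ and $v=7p$. For $Z_1$, Lemma 1 applies with $a_{ij}=|M_{ij}|$ and $\eta=0$.

A point outside $I_{ij}$ satisfies $s>\max\{0,M_{ij}\}$ or $s<\min\{0,M_{ij}\}$. In either case
$$
|\phi_{ij}(s)|\le b(|s|)=\frac{\kappa}{\tau+|s|}. \tag{9}
$$
So for $Z_2$ the lemma applies with $a_{ij}=0$ and $\eta=2\kappa$.

Now $\theta^2=7pd\ge n/d$, so $\tau/\theta\le\delta$. The three terms in the lemma therefore satisfy
$$
\tau\sqrt N\,\theta=\sqrt7\,n\delta,\qquad
\frac v\theta\sum_{i,j}|M_{ij}|\le7n\delta,\qquad
\frac{2\kappa vN}{\theta^2}\le14n\delta.
$$
Thus $\mathbb EZ_1+\mathbb EZ_2\le Cn\delta$, and (8) gives the bound in expectation.

*Step 4: concentration.* We use the identities $n\tau^2=(n\delta)^2/d$ and $\kappa=n\delta/d$. Resampling the data at $(i,j)$ changes $Z_1$ by at most $(W_{ij}+W'_{ij})|M_{ij}|$, where $W'_{ij}$ is an independent copy of $W_{ij}$. By the Efron–Stein inequality,
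$$
\operatorname{Var}Z_1\le2v\|M\|_F^2\le14(n\delta)^2/d.
$$
Chebyshev's inequality gives $\mathbb P(Z_1>\mathbb EZ_1+6n\delta)\le1/(2d)$.

For $Z_2$, the part of the interval between $M_{ij}$ and $X_{ij}$ that lies outside $I_{ij}$ is contained in the interval between $0$ and $X_{ij}$. Also $|X_{ij}|\le\tau d$. By (9), Talagrand's inequality applies with
$$
U=2\kappa\log(1+d),\qquad V=v\sup_{X\in G}\|X-M\|_F^2\le28n\tau^2.
$$
For $t=\log(2d)$, both $\sqrt{Vt}$ and $Ut$ are at most $Cn\delta$. Hence $Z_2\le Cn\delta$ with probability at least $1-1/(2d)$. Together with (8), this finishes the proof. ∎

**Proof of Remark 1.** For the uncapped loss, take $\varphi(s)=\xi_s\mathbf 1_{\{|s|\le\alpha\}}$. Then (6) holds for $|x|\le\alpha$, and the mean of its right side is exactly $D(x,m)$. Treat the whole process as we treated $Z_1$, with $2\alpha\le2\tau$ in place of $|M_{ij}|$. This gives the conclusion of Theorem 5, and the deduction in Section A.3 is unchanged. ∎

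### A.2 Proof of Lemma 1

Let $\mathcal E=(\varepsilon_{ij})$ be a matrix of independent uniform signs, independent of everything else. We first bound the norm of a regularized random matrix.

**Lemma 2.** *Let $W$ have independent nonnegative entries with $\mathbb EW_{ij}^2\le v$, and put $\theta=\sqrt{vd}$. Let $A$ be a function of $W$ such that $0\le A_{ij}\le W_{ij}$ and every row and column of $A$ has Euclidean norm at most $2\theta$. Then $\mathbb E\|\mathcal E\circ A\|\le C\theta$.*

**Proof.** Rescale so that $2\theta=1$. Replace $A$ by the symmetric weighted adjacency matrix of the corresponding bipartite graph on $\nu=d_1+d_2$ vertices, and do the same for $\mathcal E$. This does not change $\|\mathcal E\circ A\|$. Each row of $A$ now has norm at most $1$, and $\mathbb EW_e^2\le1/\nu$ for each edge $e$. Put
$$
k=\lceil\log\nu\rceil,\qquad \rho=\max_{|S|\le k+1}\|A_S\|,
$$
where $A_S$ is the principal submatrix on $S$.

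*Step 1: reduction to small submatrices.* Condition on $W$. Then $\mathbb E_\varepsilon\operatorname{tr}(\mathcal E\circ A)^{2k}$ is the sum of $\prod_eA_e^{m_e}$ over closed walks of length $2k$ in which every edge multiplicity $m_e$ is even. The edges by which such a walk first enters new vertices form a tree $T$, rooted at the starting vertex. This tree has at most $k$ edges.

Fix $T$, and let $c_u$ be the number of children of the vertex $u$. Let $B$ be the symmetric matrix with weight $c_u^{-1/2}$ on each edge from $u$ to a child, and zero elsewhere. The nonzero rows of its parent-to-child part are unit vectors with disjoint supports, so $\|B\|\le2$.

Every edge of $T$ has $m_e\ge2$. Using $c^c\le e^cc!$, we get
$$
\prod_eA_e^{m_e}\le\prod_{e\in T}\frac{A_e^2}{B_e^2}\,\prod_e(A_e+B_e)^{m_e},
\qquad
\prod_{e\in T}B_e^{-2}=\prod_uc_u^{c_u}\le e^k\prod_uc_u!\,.
$$
Walks with tree $T$ stay in the vertex set $S$ of $T$. The sum of $\prod_e(A_e+B_e)^{m_e}$ over these walks is at most a diagonal entry of $(A_S+B_S)^{2k}$, hence at most $(\rho+2)^{2k}$. Therefore
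$$
\mathbb E_\varepsilon\operatorname{tr}(\mathcal E\circ A)^{2k}\le e^k(\rho+2)^{2k}\sum_T\prod_uc_u!\prod_{e\in T}A_e^2.
$$

The factor $\prod_uc_u!$ counts the ways to order the children of every vertex. So the last sum runs over ordered rooted trees with at most $k$ edges, together with injective labelings of their vertices. By the Catalan bound there are at most $4^k$ such unlabeled trees. For each of them, summing over labels from the leaves to the root gives at most $\nu$, because the rows of $A$ have norm at most $1$. It follows that
$$
\mathbb E_\varepsilon\|\mathcal E\circ A\|\le\big(\nu(4e)^k\big)^{1/(2k)}(\rho+2)\le2e(\rho+2).
$$

*Step 2: $\mathbb E\rho\le C$.* Call an edge heavy if $W_e>1/(k+1)$. Edges are heavy independently, each with probability at most $(k+1)^2/\nu$. Let $\mathcal B$ be the event that some set of $s$ vertices, $1\le s\le k+1$, spans at least $2s$ heavy edges. A union bound gives
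$$
\mathbb P(\mathcal B)\le\min\Big\{1,\sum_{s=1}^{k+1}\nu^s\,s^{4s}\Big(\frac{(k+1)^2}{\nu}\Big)^{2s}\Big\}\le\frac{2(k+1)^8}{\nu}.
$$

Suppose that $\mathcal B$ does not occur, and let $|S|\le k+1$. The edges that are not heavy contribute at most $1$ to $\|A_S\|$.

Every subgraph of the heavy graph on $S$ has a vertex of degree at most $3$. Removing such vertices one at a time orients the heavy edges with all out-degrees at most $3$. The heavy part of $A_S$ is thus $H+H^{\mathsf T}$, where each row of $H$ has at most three nonzero entries and each column has norm at most $1$. By the Cauchy–Schwarz inequality,
$$
\|Hx\|_2^2\le3\sum_{u,u'}H_{uu'}^2x_{u'}^2\le3\|x\|_2^2.
$$
So $\rho\le1+2\sqrt3$ outside $\mathcal B$. The Frobenius norm gives $\rho\le\sqrt{k+1}$ in all cases. Hence $\mathbb E\rho\le1+2\sqrt3+2(k+1)^9/\nu\le C$. ∎

**Proof of Lemma 1.** By symmetrization it suffices to bound $\mathbb E\sup_{X\in G}|\sum\varepsilon_{ij}F_{ij}(X_{ij})|$. For each row $i$, define
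$$
S_i(t)=\sum_j\min\{W_{ij},t\}^2,\qquad t_i=\sup\{t\ge0:S_i(t)\le4\theta^2\}\in(0,\infty].
$$
Define $t'_j$ in the same way for each column $j$. The matrix $A_{ij}=\min\{W_{ij},t_i,t'_j\}$ satisfies the hypotheses of Lemma 2. Split
$$
\phi_{ij}=\phi^{(1)}_{ij}+\phi^{(2)}_{ij},\qquad \phi^{(1)}_{ij}=\operatorname{clip}(\phi_{ij};-A_{ij},A_{ij}).
$$

Condition on all the pairs $(\phi_{ij},W_{ij})$. The map $x\mapsto\int_{M_{ij}}^x\phi_{ij}^{(1)}$ is $A_{ij}$-Lipschitz and vanishes at $M_{ij}$. By contraction and Lemma 2, the functions $\phi_{ij}^{(1)}$ contribute at most
$$
2\,\mathbb E\sup_{X\in G}|\langle\mathcal E\circ A,X-M\rangle|\le4\tau\sqrt N\,\mathbb E\|\mathcal E\circ A\|\le C\tau\sqrt N\,\theta.
$$
Since $|\phi^{(2)}_{ij}|=(|\phi_{ij}|-A_{ij})_+$, the functions $\phi_{ij}^{(2)}$ contribute at most
$$
\sum_{i,j}\mathbb E\int_{\mathbb R}|\phi_{ij}^{(2)}(s)|\,ds\le\sum_{i,j}\int_0^\infty\mathbb P(A_{ij}<t<W_{ij})\Big(a_{ij}+\frac\eta t\Big)dt. \tag{10}
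$$

If $A_{ij}<t<W_{ij}$, then $t>t_i$ or $t>t'_j$. Suppose that $t\le\theta$. If $t>t_i$, then
$$
\sum_{j'\ne j}\min\{W_{ij'},t\}^2>4\theta^2-t^2\ge3\theta^2.
$$
This sum is independent of $W_{ij}$. Its mean is at most $\theta^2$ and its variance is at most $t^2\theta^2$, so it exceeds $3\theta^2$ with probability at most $t^2/(4\theta^2)$. The same argument applies to the column. Using the trivial bound when $t>\theta$, we obtain for all $t>0$
$$
\mathbb P(A_{ij}<t<W_{ij})\le\mathbb P(W_{ij}>t)\min\{1,t^2/\theta^2\}.
$$
Consequently, (10) is at most
$$
\sum_{i,j}\Big(\frac{a_{ij}}\theta+\frac\eta{\theta^2}\Big)\int_0^\infty t\,\mathbb P(W_{ij}>t)\,dt
\le\frac v2\sum_{i,j}\Big(\frac{a_{ij}}\theta+\frac\eta{\theta^2}\Big).\qquad∎
$$

### A.3 Proofs of Theorems 1 and 2

Let $|x|,|m|\le\bar\alpha$, and let $z$ lie between $x$ and $m$. Monotonicity of $g$ gives
$$
D(x,m)\ge(x-z)(g(z)-g(m)). \tag{11}
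$$
Put $Q(x,m)=1+2(x^2+m^2)/\tau^2+D(x,m)/\delta$.

If $z=(x+m)/2$, then (11) shows that $1/w(z,m)\le Q(x,m)$. Hence
$$
(x-m)^2=4(z-m)^2\le4R_F\,Q(x,m).
$$
If $f$ is continuous, we may instead choose $z$ with $g(z)=(g(x)+g(m))/2$. Then (11) shows that $1/w(x,z)\le Q(x,m)$, and
$$
(g(x)-g(m))^2=4(g(x)-g(z))^2\le4R_H\,Q(x,m).
$$

The matrices $M$ and $\widehat M$ both satisfy (3). So the average of $Q(\widehat M_{ij},M_{ij})$ over all entries is at most $5+D(\widehat M,M)/\delta$. Theorem 5 and (2) now give the first assertions of both theorems.

For the remaining assertions, use $(x-y)(g(x)-g(y))\,w(x,y)\le\delta$. This gives $R_H\le\operatorname{Lip}(g)\,\delta$ at once. If $f'>0$ on $[-\alpha,\alpha]$, the mean value theorem gives $|g(x)-g(y)|\ge|x-y|/(2\sqrt{\beta_\alpha})$ there, so $R_F\le2\sqrt{\beta_\alpha}\,\delta$. ∎

### A.4 Proof of Proposition 1

By scaling we may take $\sigma=1$. Let $h(\gamma)$ be the smallest increment of $g$ over a subinterval of $[-\alpha,\alpha]$ of length $\gamma$. Since $\tau\ge\alpha$,
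$$
R_F\asymp\sup_{0<\gamma\le\alpha/2}\min\{\gamma^2,\ \delta\gamma/h(\gamma)\}.
$$
Here the restriction from $\gamma\le2\alpha$ to $\gamma\le\alpha/2$ costs a factor of at most $16$, because $h$ is nondecreasing.

In both models $g'(x)\asymp e^{-V(|x|)}$ for an increasing function $V$. For the logistic link, $V(x)=x/2$. For the probit link, the standard Gaussian tail bounds give $V(x)=(x^2-\log(1+x^2))/4$.

In each case $e^{V(\alpha)}\asymp\sqrt{\beta_\alpha}$, and $V'\asymp\lambda$ on $[\alpha/2,\alpha]$. For $\gamma\le\alpha/2$ we have $h(\gamma)\asymp\int_{\alpha-\gamma}^\alpha e^{-V}$, and so
$$
c\,(e^{c\lambda\gamma}-1)\le\lambda\sqrt{\beta_\alpha}\,h(\gamma)\le C\,(e^{C\lambda\gamma}-1).
$$
Put $z=\lambda\gamma$ and $s=\lambda^2\sqrt{\beta_\alpha}\,\delta$. Up to constants, $\lambda^2R_F$ lies between the values, at two absolute constants $a>0$, of
$$
\sup_{0<z\le\lambda\alpha/2}\min\Big\{z^2,\ \frac{sz}{e^{az}-1}\Big\}.
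$$
The first term increases in $z$ and the second decreases. The supremum is therefore $\min\{\lambda\alpha/2,z_0\}^2$, where $z_0(e^{az_0}-1)=s$. Finally, $z_0\asymp\sqrt s$ for $s\le1$ and $z_0\asymp\log(1+s)$ for $s\ge1$. Thus $z_0^2\asymp u+u^2$. ∎

### A.5 Lower bounds

#### A.5.1 Proof of Theorem 3

By transposing, assume that $d_1\le d_2$. Then $\delta\sqrt{pd_1}=\tau$.

*Reduction to nearby distributions.* If $z$ lies between $x$ and $y$, then $w(x,z)$ and $w(z,y)$ are both at least $w(x,y)/2$. For $R_F$, take $z$ to be the midpoint of $x$ and $y$. For $R_H$, use continuity to make $g(z)$ the midpoint of $g(x)$ and $g(y)$. In either case, $g$ increases by at most $\pi/4$ on one of the two halves. So restricting the suprema to pairs with $|g(x)-g(y)|\le\pi/4$ loses a factor of at most $8$.

Fix such a pair with $x\ne y$, and write
$$
\gamma=|x-y|,\qquad h=|g(x)-g(y)|,\qquad \mu=\max\{|x|,|y|\},\qquad w=w(x,y).
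$$
By definition, $w\le1$, $\mu\sqrt w\le\tau$ and $w\gamma h\le\delta$.

*Construction.* We will find disjoint sets of entries, called cells, with the following properties.

1. Each cell has $q$ entries, where $qph^2\le1$.
2. The cells together contain at least $wN/8$ entries.
3. Every matrix that vanishes off the cells, and is constantly $x$ or constantly $y$ on each cell, belongs to $K$.

Suppose first that $wd_1<4$. Take $q=1$, and let the cells be $\max\{1,\lfloor wN/4\rfloor\}\le d_2$ entries of the first row. Properties 1 and 2 are clear. The nuclear norm is at most $\mu\max\{1,\sqrt{wN}/2\}\le\tau\sqrt N$, since $\mu\le\bar\alpha$. This gives property 3.

Now suppose that $J:=wd_1/4\ge1$. Put
$$
q=\big\lfloor\min\{J,\ 1/(ph^2)\}\big\rfloor\ge1,\qquad k=\lfloor J/q\rfloor,
$$
with the convention $1/0=\infty$. Divide the first $kq$ rows into $k$ groups of $q$ rows. A cell is the intersection of a group with a column. Since $J/2\le kq\le J$, properties 1 and 2 hold.

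If $k=1$, each matrix in property 3 has rank at most one, so its nuclear norm is at most $\mu\sqrt{wN}/2\le\tau\sqrt N$.

If $k\ge2$, then $q=\lfloor1/(ph^2)\rfloor\ge1/(2ph^2)$, and hence $k\le wd_1ph^2/2$. On the first $kq$ rows, the matrix equals the constant $(x+y)/2$ plus $\gamma/2$ times a sign matrix of rank at most $k$. Its nuclear norm is at most
$$
\Big(\mu+\frac{\gamma\sqrt k}2\Big)\frac{\sqrt{wN}}2
\le\Big(\tau+\frac{w\gamma h\sqrt{pd_1}}2\Big)\frac{\sqrt N}2\le\tau\sqrt N.
$$
So property 3 holds in all cases.

*Testing.* We follow Assouad's method. Assign $x$ or $y$ to the cells independently and uniformly at random. Fix one cell and condition on the values of the others. Let $P_x$ and $P_y$ be the two resulting laws of the data, including $\Omega$. Their Hellinger affinity is
$$
\sum\sqrt{P_xP_y}=(1-p+p\cos h)^q\ge(1-ph^2/2)^q\ge1/2.
$$
By the Cauchy–Schwarz inequality, $\sum\min\{P_x,P_y\}\ge\frac12\big(\sum\sqrt{P_xP_y}\big)^2\ge1/8$.

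Every real $z$ satisfies $(z-x)^2+(z-y)^2\ge\gamma^2/2$. So any estimator has average squared error at least $\gamma^2/32$ at each entry of the cell. By properties 2 and 3,
$$
\sup_{M\in K}\frac1N\,\mathbb E\|\widehat X-M\|_F^2\ge\frac{w\gamma^2}{256}.
$$
Apply the same argument to $\arcsin\sqrt{\widehat P_{ij}}$ as an estimator of $g(M_{ij})$. The comparison (2) is valid for any two probabilities, so it gives
$$
\sup_{M\in K}\mathbb E\,d_H^2(\widehat P,f(M))\ge c\,wh^2.
$$
Taking suprema over $x$ and $y$ proves both claims. ∎

#### A.5.2 Proof of Theorem 4

Write $\beta=\beta_\alpha=1/f'(\alpha)\ge4$ and $m=d/2$. Here $\tau^2=\delta^2d$ and $\delta\le1/400$. Since $\tau\ge1$, there is a power of two $k\ge1$ with
$$
\frac{\beta\delta}{600}<\frac{\tau^2}k\le\frac{\beta\delta}{300}.
$$
It satisfies $k<600\,\delta d/\beta\le m$.

*The matrix.* Let $\mathbf 1$ be the $m\times m$ all-ones matrix. Let $S$ be the Kronecker product of a $k\times k$ Hadamard matrix with the all-ones matrix of order $m/k$. Then $S$ is an $m\times m$ sign matrix of rank $k$, and $\|S\|_*=m\sqrt k$.

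The nuclear norm of $(\alpha-1)\mathbf 1+\gamma S$ is at most $2\tau m$ when $\gamma=\tau/\sqrt k$, and at least $2\tau m$ when $\gamma=3\tau/\sqrt k$. Choose $\gamma$ between these values so that it equals $2\tau m=\tau d$, and set
$$
M=\begin{pmatrix}(\alpha-1)\mathbf 1+\gamma S&0\\0&0\end{pmatrix}.
$$
We have $\gamma^2\le3\beta\delta/100\le1$. Thus $M\in K$, $\|M\|_*=\tau d$ and $\operatorname{rank}M\le2k$.

*A competitor that fits noise.* Let $\mathcal L$ be the log-likelihood, and let $Y'$ be the lower right $m\times m$ block of $Y$. Since $\delta\|Y'\|_*\le\delta m^{3/2}\le\tau m$, the matrix
$$
X=\begin{pmatrix}(\alpha-1)\mathbf 1&0\\0&\delta Y'\end{pmatrix}
$$
belongs to $K$.

Passing from $M$ to $X$ gains $\log f(\delta)-\log f(0)\ge\delta/4$ at each entry of the lower right block. At each entry of the upper left block, the expected loss is at most
$$
\frac{\gamma^2}2\max_{[\alpha-2,\alpha]}f'\le\frac{e^2\gamma^2}{2\beta}\le\frac\delta8.
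$$
Here we used Taylor's theorem and $|(\log f')'|\le1$. Therefore
$$
\mathbb E\big[\mathcal L(\widehat M_{\rm ML})-\mathcal L(M)\big]\ge\mathbb E\big[\mathcal L(X)-\mathcal L(M)\big]\ge m^2\delta/8. \tag{12}
$$

*Such a gain requires a large error.* Let $\Delta=\widehat M_{\rm ML}-M$. As in [20], let $\Delta''$ be obtained by projecting $\Delta$ onto the orthogonal complements of the column and row spaces of $M$, and put $\Delta'=\Delta-\Delta''$. Then $\operatorname{rank}\Delta'\le4k$ and $\|M+\Delta''\|_*=\|M\|_*+\|\Delta''\|_*$.

Since $\|M+\Delta\|_*\le\tau d=\|M\|_*$, it follows that $\|\Delta''\|_*\le\|\Delta'\|_*$. Hence $\|\Delta\|_*\le4\sqrt k\,\|\Delta\|_F$. Concavity of $\mathcal L$ now gives
$$
\mathcal L(\widehat M_{\rm ML})-\mathcal L(M)\le\langle\nabla\mathcal L(M),\Delta\rangle\le4\sqrt k\,\|\nabla\mathcal L(M)\|\,\|\Delta\|_F.
$$
The entries of $\nabla\mathcal L(M)$ are independent, centered and bounded by $1$, so the standard net argument gives $\mathbb E\|\nabla\mathcal L(M)\|^2\le Cd$. Combining this with (12) and the Cauchy–Schwarz inequality,
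$$
\frac1{d^2}\,\mathbb E\|\Delta\|_F^2\ge c\,\frac{\delta^2d}k=c\,\frac{\tau^2}k\ge\frac{c}{600}\,\beta\delta.\qquad∎
$$
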